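\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximately Stable Marriages under Partial Information:\\
A Short Hardness Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stable marriage instances with $n$ agents on each side in which at most a fraction $\delta$ of the pairwise comparisons is unknown. The goal is a matching with as few blocking pairs as possible under the worst completion of the preferences. Menon and Larson proved that this problem has no polynomial-time $(n\sqrt{\delta})^{1-\epsilon}$-approximation unless $\mathrm{P}=\mathrm{NP}$. We give a short proof of their theorem, with the larger factor $\min\{n,n^{3/2}\sqrt{\delta}\}^{1-\epsilon}$. The reduction is from Set Splitting, and it reads a colouring off an arbitrary matching by majority vote.

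We also give short proofs of their upper and lower bounds for weakly-stable matchings. The instance used for the lower bound shows that one further result of theirs, a weakly-stable $\mathcal{O}(n)$-approximation for one-sided top-truncated preferences, is false as stated.
\end{abstract}

\section{Introduction}

A two-sided market with strict preferences always has a stable matching \cite{GS62}. Participants in a large market, however, often report rankings with ties, and the designer does not know how the ties would really be resolved. A matching that is stable under some resolution is \emph{weakly-stable}, and one that is stable under every resolution is \emph{super-stable}. The first kind always exists but may be very unstable under the true preferences. The second kind may not exist \cite{Irv94}.

Menon and Larson \cite{ML18} proposed minimizing the number of blocking pairs under the worst resolution. They studied how the achievable approximation factor depends on the fraction $\delta$ of missing comparisons. This paper revisits their proofs.

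\subsection{Which theorem do we prove?}

The approximation results in \cite{ML18} fall into three groups. (All numbering refers to the arXiv version.) Theorems~4 and~5 there determine how well weakly-stable matchings can do. Theorem~10 claims an $\mathcal{O}(n)$-approximation for a special class of preferences. Theorem~12 shows that the unrestricted problem is hard to approximate.

We take the general hardness theorem as the main result and prove it in full. We do not prove Theorem~10, because it is false: the matching that it promises need not exist.

\subsection{Why is the new proof shorter?}

The original reduction starts from Vertex Cover and attaches four large families of agents to every edge. Its analysis is a rigidity argument. One shows that certain pairs are too expensive to use, and then that each edge gadget has only two matchings that avoid them. Only after this can a vertex cover be read off.

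Our reduction needs no rigidity. Each element of a Set Splitting instance becomes a ring of men and women in which everybody's first choice is the next agent clockwise. Whatever the matching, at most half of a ring gets its first choice. So at least half of its men or half of its women miss out, and this defines a colouring. A monochromatic set then yields many super-blocking pairs by the pigeonhole principle.

\subsection{Our Contributions}

\begin{itemize}
\item We prove the hardness theorem of \cite{ML18} with $n\sqrt{\delta}$ replaced by $\min\{n,n^{3/2}\sqrt{\delta}\}$ (Theorem~\ref{thm:main}). The proof, in Section~\ref{sec:hard}, is independent of Section~\ref{sec:weak}. The hard problem that it starts from is just Set Splitting.
\item We give short proofs of the two bounds for weakly-stable matchings (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item We show that, for one-sided top-truncated preferences, every weakly-stable matching can be a factor $\Omega(n^2)$ from optimal (Theorem~\ref{thm:counter}). This refutes \cite[Theorem~10]{ML18}.
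\end{itemize}

\subsection{Related Work}

To our knowledge, the only earlier proof of the hardness theorem is the one in \cite{ML18}. It adapts a reduction of Hamada, Iwama and Miyazaki \cite{HIM16} for the Hospitals/Residents problem with lower quotas. We take two ideas from these papers: a long cycle with two perfect matchings can encode a binary choice, and lengthening the cycle widens the gap. Letting $r$ agents compete for $r-1$ dummies is a standard device in reductions. What we add is the symmetric use of the two sexes and the decoding by majority.

Abraham, Bir\'o and Manlove \cite{ABM05} and Bir\'o, Manlove and Mittal \cite{BMM10} proved inapproximability results for minimizing blocking pairs in other models. For super-stability, Cseh and Heeger \cite{CH19} proved NP-completeness when designated pairs are allowed to block, and Kamiyama \cite{Kam24} did so when agents may be deleted from both sides. We use none of these results.

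\section{Preliminaries}

We follow the model of \cite{ML18}. There are $n$ men and $n$ women. Every agent ranks all agents of the opposite sex, possibly with ties. An agent \emph{weakly prefers} $a$ to $b$ if it strictly prefers $a$ or has $a$ and $b$ in the same tie. All matchings are perfect, and $\M(a)$ is the partner of $a$ in $\M$.

Let $\delta_a$ be the fraction of the $\binom n2$ pairs that are tied in the list of $a$. The \emph{amount of missing information} in an instance is the average of $\delta_a$ over the $2n$ agents. A single tie of length $\ell$ gives $\delta_a=\binom{\ell}{2}/\binom n2\le \ell^2/n^2$.

\begin{definition}
A man and a woman who are not matched to each other form an \emph{obvious blocking pair} if each strictly prefers the other to their partner. They form a \emph{super-blocking pair} if each weakly prefers the other to their partner. A matching is \emph{weakly-stable} if it has no obvious blocking pair, and \emph{super-stable} if it has no super-blocking pair.
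\end{definition}

\subsection{What is being approximated?}

\begin{problem}[$\delta$-min-bp-super-stable-matching]\label{prob}
Given an instance whose amount of missing information is at most $\delta$, find a matching with the fewest super-blocking pairs. We write $\OPT$ for this minimum.
\end{problem}

As observed in \cite{ML18}, this is the worst-case objective described in the introduction. A pair that blocks $\M$ under some resolution of the ties is super-blocking. Conversely, all super-blocking pairs block at once if every agent puts its partner last within that partner's tie.

Irving's algorithm \cite{Irv94} finds a super-stable matching in polynomial time whenever one exists. It therefore makes no difference whether approximation guarantees are required on all instances or, as in \cite{ML18}, only on those with $\OPT\ge1$.

\section{Weakly-stable matchings}\label{sec:weak}

\subsection{How bad can a weakly-stable matching be?}

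We begin with \cite[Theorem~4]{ML18}. The proof is a condensed form of the original one.

\begin{theorem}\label{thm:upper}
If the amount of missing information is at most $\delta$, then every weakly-stable matching has at most $\min\{n^3\delta,\,2n^2\sqrt{\delta}\}$ super-blocking pairs. When $\OPT\ge1$, this also bounds its approximation factor.
\end{theorem}

\begin{proof}
Let $\M$ be weakly-stable, and let $d_a$ count the other agents tied with $\M(a)$ in the list of $a$. In every super-blocking pair, one member has the other tied with its partner. So there are at most $\sum_a d_a$ such pairs. Counting missing comparisons gives $\sum_a\binom{d_a+1}{2}\le 2n\binom n2\delta\le n^3\delta$. Hence $\sum_a d_a\le n^3\delta$ and $\sum_a d_a^2\le 2n^3\delta$. By Cauchy--Schwarz, the second inequality gives $\sum_a d_a\le 2n^2\sqrt{\delta}$.
\end{proof}

\subsection{Can a careful choice do better?}

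One family of instances serves for the rest of this section. As in the proof of \cite[Theorem~5]{ML18}, the optimum tolerates one obvious blocking pair, and satisfying that pair disturbs many blocks of agents.

The agents are $m_1,\dots,m_n$ and $w_1,\dots,w_n$. Let $y,z\ge1$ be integers with $2yz\le n-2$. Choose $z$ disjoint \emph{blocks} of $2y$ indices from $\{2,\dots,n-1\}$, and split each block into halves $P$ and $Q$. The lists satisfy the following conditions, and are otherwise strict and arbitrary.
\begin{itemize}
\item The man $m_n$ ranks $w_1$ first and $w_n$ second. The woman $w_1$ ranks $m_n$ first.
\item For $i<n$, the man $m_i$ ranks $w_i$ first and $w_n$ last. If $i$ lies in a block $P\cup Q$, then the women $w_j$ with $j\in P\setminus\{i\}$ come directly after $w_i$.
\item For $j\in Q$, the woman $w_j$ ranks $m_j$ last.
\item For $j\in P$, the list of $w_j$ begins with a tie that contains all $2y$ men of her block, and possibly other men.
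\end{itemize}

\begin{lemma}\label{lem:blocks}
In this instance $\OPT=1$, and every weakly-stable matching has at least $zy^2$ super-blocking pairs.
\end{lemma}

\begin{proof}
Let $\M$ be weakly-stable. It contains $(m_n,w_1)$, since these two rank each other first. So the partner $x$ of $w_n$ ranks her last. Fix a block $P\cup Q$. For $j\in Q$ we have $(m_j,w_j)\notin\M$, since otherwise $(x,w_j)$ would be an obvious blocking pair.

At least $y$ of the $2y$ men of the block are not matched to a woman indexed by $P$. By the previous paragraph, none of these men has his first choice. So each of them strictly prefers all $y$ women indexed by $P$ to his partner. Each of those women has him in her top tie. This gives $y^2$ super-blocking pairs per block.

In particular, no matching is super-stable. In the matching $\{(m_i,w_i):1\le i\le n\}$, the man $m_n$ has his second choice and all other men have their first. Its only super-blocking pair is $(m_n,w_1)$, so $\OPT=1$.
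\end{proof}

We can now recover \cite[Theorem~5]{ML18}.

\begin{theorem}\label{thm:lower}
For $\delta\in[16/n^2,1/4]$, every algorithm for Problem~\ref{prob} that returns weakly-stable matchings has approximation factor $\Omega(n^2\sqrt{\delta})$. This holds even if only women have ties, and only at the top of their lists.
\end{theorem}

\begin{proof}
Take $y=\lfloor n\sqrt{\delta}/2\rfloor\ge2$ and $z=\lfloor (n-2)/(2y)\rfloor$. The range of $\delta$ forces $n\ge8$ and $2y\le n/2$, so $z\ge1$. Let each tie consist of exactly one block. Then $\delta_a\le(2y/n)^2\le\delta$ for every agent $a$, and $zy^2\ge(n-2)y/4=\Omega(n^2\sqrt{\delta})$. Now apply Lemma~\ref{lem:blocks}.
\end{proof}

\subsection{One-sided top-truncated preferences: a counterexample}

Preferences are \emph{one-sided top-truncated} if the men's lists are strict and every woman ranks some of the men strictly and ties all the others below them. Theorem~10 of \cite{ML18} states that, for such preferences and any $\delta>0$, an algorithm given there returns a weakly-stable $\mathcal{O}(n)$-approximate matching. No algorithm can do this.

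\begin{theorem}\label{thm:counter}
Fix $\delta\in(0,1]$. For every large $n$ there is a one-sided top-truncated instance, with amount of missing information at most $\delta$, in which $\OPT=1$ and every weakly-stable matching has $\Omega(n^2)$ super-blocking pairs.
\end{theorem}

\begin{proof}
Take $z=1$ and $y=\lfloor\delta(n-2)/2\rfloor$, and let each woman indexed by $P$ tie all $n$ men. These lists are top-truncated, and the amount of missing information is $y/(2n)\le\delta$. Lemma~\ref{lem:blocks} gives $y^2=\Omega(n^2)$ super-blocking pairs.
\end{proof}

\noindent\textbf{Remark:} If a top-truncated list is required to rank at least one man, let these women put $m_n$ above their tie. The proof of Lemma~\ref{lem:blocks} still applies, because weak stability matches $m_n$ to $w_1$.

\medskip
\noindent\textbf{Remark:} The gap in \cite{ML18} is in Case~2 of the proof of Claim~2, on which Proposition~6 and Theorem~10 there depend. That step matches a man to the first woman on his list and infers that he is in no super-blocking pair. But the list in question has been shortened by earlier deletions. A woman who was deleted because of a tie can still form a super-blocking pair with him in the original instance.

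\section{Inapproximability for arbitrary matchings}\label{sec:hard}

In \emph{Set Splitting} we are given a finite set $V$ and a family $E$ of subsets of $V$. We are asked whether $V$ can be coloured red and blue so that every set in $E$ contains both colours. This problem is NP-complete \cite{Lov73}; see also \cite[Problem SP4]{GJ79}. We may assume that $E$ is nonempty, that every set has at least two elements, and that every element lies in some set.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1]$. Let $\delta\in(0,1]$ be a constant or, more generally, a rational function value $\delta(n)$, computable in time polynomial in $n$, with $\delta\ge n^{-2}$ for all large $n$. Put
\[
\rho=\min\{n,\;n^{3/2}\sqrt{\delta}\}.
\]
Unless $\mathrm{P}=\mathrm{NP}$, Problem~\ref{prob} has no polynomial-time $\rho^{1-\epsilon}$-approximation algorithm.
\end{theorem}

Since $\rho\ge n\sqrt{\delta}$, this rules out the factor $(n\sqrt{\delta})^{1-\epsilon}$, which is \cite[Theorem~12]{ML18}. The condition on $\delta$ says only that $n\sqrt{\delta}\ge1$. For constant $\delta$ and large $n$ we simply have $\rho=n$.

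\begin{proof}
Given $(V,E)$, put $s=\sum_{e\in E}(2|e|-1)$, and note that $|V|\le s$. Let $K\ge2$ and $n\ge|V|K+s$ be integers, to be chosen at the end. We build an instance $\I$ with the following agents.
\begin{itemize}
\item For each $v\in V$ there is a \emph{ring}, made of a set $A_v$ of $K$ men and a set $B_v$ of $K$ women seated alternately around a circle.
\item For each $e\in E$ there are a man $m_{e,v}$ and a woman $w_{e,v}$ for every $v\in e$, together with $|e|-1$ \emph{dummy} men and $|e|-1$ dummy women. We call all of these \emph{set agents}. In total there are $s$ set men and $s$ set women.
\item Enough \emph{filler} couples are added to bring each side to $n$ agents.
\end{itemize}
The lists begin as shown below. Parentheses mark a tie. Every other group is in an arbitrary strict order, and unlisted agents follow in an arbitrary strict order.
\begin{center}
\begin{tabular}{r@{\;:\quad}l}
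\hline
ring agent & clockwise neighbour $\succ$ set agents of the opposite sex $\succ$ other neighbour\\
$m_{e,v}$ & dummy women of $e$ $\succ$ $(B_v)$ $\succ$ remaining set women\\
$w_{e,v}$ & dummy men of $e$ $\succ$ $(A_v)$ $\succ$ remaining set men\\
dummy & set agents of the opposite sex\\
filler & the other member of the couple\\
\hline
\end{tabular}
\end{center}
Call a ring agent \emph{content} if it is matched to its clockwise neighbour.

\begin{claim}\label{clm:yes}
If $(V,E)$ is a ``yes'' instance, then $\OPT\le s^2$.
\end{claim}

\begin{proof}
Take a valid colouring. In a red ring match every man to his clockwise neighbour, and in a blue ring match every woman to hers. For each $e\in E$, pick a blue $u\in e$ and a red $v\in e$, and match $m_{e,u}$ to $w_{e,v}$. Match the other non-dummy agents of $e$ to the dummies of $e$. Match each filler couple.

Fillers and content agents have their unique first choice, so they are in no super-blocking pair. Any other ring agent is matched to its other neighbour. It could therefore only form a super-blocking pair with its clockwise neighbour or with a set agent. Its clockwise neighbour is content. Among the set agents, only the chosen $m_{e,u}$ and $w_{e,v}$ weakly prefer a ring agent to their partner. Those ring agents lie in $B_u$ and $A_v$ respectively, and they are all content.

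So every super-blocking pair consists of two set agents, and there are $s^2$ such pairs.
\end{proof}

\begin{claim}\label{clm:no}
If $(V,E)$ is a ``no'' instance, then $\OPT\ge K/2-s$.
\end{claim}

\begin{proof}
Take any matching. The partner of a content agent lies in the same ring and is not content, because $K\ge2$. So at least $K$ agents of each ring are not content. Colour $v$ red if at least $K/2$ women of $B_v$ are not content. Otherwise colour $v$ blue; then at least $K/2$ men of $A_v$ are not content.

Some $e\in E$ is monochromatic. By the symmetry between the sexes, assume that it is red. There are $|e|$ men $m_{e,v}$ and only $|e|-1$ dummy women of $e$, so some $m_{e,v}$ is not matched to one of them. He weakly prefers every woman of $B_v$ to his partner. At least $K/2$ women of $B_v$ are not content, and at most $s$ of these are matched to set men. Each of the others strictly prefers $m_{e,v}$ to her partner, and so forms a super-blocking pair with him.
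\end{proof}

It remains to choose the parameters. Take $n=(12s^3)^{\lceil2/\epsilon\rceil}$, increased to a fixed constant if this is needed to ensure $\delta\ge n^{-2}$. Take $K=\lfloor\rho/(2s)\rfloor$. Since $\rho\ge\sqrt n$, we have $\rho\ge\rho^{\epsilon}\ge12s^3$. Hence $K\ge2$ and $|V|K+s\le n/2+s\le n$, and $\I$ can be built in polynomial time.

At most $2s$ agents have a tie. Each of them has just one, of length $K$. So the amount of missing information is at most $sK^2/n^3\le\rho^2/n^3\le\delta$. Finally,
\[
\frac K2-s\;>\;\frac{\rho}{4s}-2s\;\ge\;3s^2\rho^{1-\epsilon}-2s\;\ge\;s^2\rho^{1-\epsilon}.
\]
By Claims~\ref{clm:yes} and~\ref{clm:no}, a $\rho^{1-\epsilon}$-approximate matching for $\I$ has fewer than $K/2-s$ super-blocking pairs exactly when $(V,E)$ is a ``yes'' instance. A polynomial-time algorithm that finds such a matching would therefore decide Set Splitting.
\end{proof}

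\section{Conclusion}

The hardness of finding approximately super-stable matchings follows from one ring per element, a majority vote and the pigeonhole principle. For constant $\delta$, insisting on weak stability costs a factor of $\Theta(n^2)$ in the worst case, even when the ties are on one side and at the bottom of the lists.

We leave open whether one-sided top-truncated instances admit a polynomial-time $\mathcal{O}(n)$-approximation whose output may have obvious blocking pairs. Theorem~\ref{thm:counter} does not exclude such an algorithm. The same question for general instances, raised in \cite{ML18}, is also not settled here.

\end{document}
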